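# A short proof of the diffusive–mean-field limit for kinetic Langevin particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gastaldello, Pavliotis, Stoltz and Vaes identified the diffusive and mean-field limits, taken in either order, of kinetic Langevin particles with periodic potentials. We give a short proof of their theorem. One order of limits follows from a dimension-free comparison of two diffusion matrices. The other follows from the square integrability in time of the particle current. The proof uses no hypocoercivity estimate and no rate of convergence for the nonlinear equation. We also show by an example that "local minimizer" in the theorem must be read as "isolated local minimizer".

## 1. Statement and background

Fix $\beta,\gamma>0$, and put $\sigma^2=2\gamma/\beta$ and $\kappa=\mathcal N(0,\beta^{-1}I)$. We write $S(\mu)=\int\mu\log\mu$ for the entropy, $H$ for relative entropy, and $\mathcal W_2$ for the Wasserstein distance. All our processes $Z_t=(q_t,p_t)\in\mathbb T^n\times\mathbb R^n$ solve
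$$dq_t=p_t\,dt,\qquad dp_t=(b_t(q_t)-\gamma p_t)\,dt+\sigma\,dB_t.\tag{1}$$
We say that $Z$ *diffuses with matrix $D$* if, as $\varepsilon\to0$, the process $\varepsilon\int_0^{t/\varepsilon^2}p_s\,ds$ converges in law in every $C([0,T])$ to a Brownian motion with covariance $2Dt$.

When $b=-\nabla U$ with $U\in C^2(\mathbb T^n)$, the probability measure $\pi_U\propto e^{-\beta U}dq\otimes\kappa$ is invariant. The generator is
$$L_U=p\cdot\nabla_q-\nabla U\cdot\nabla_p-\gamma p\cdot\nabla_p+\gamma\beta^{-1}\Delta_p .$$
For $a\in\mathbb R^n$, the *corrector* $\Phi_U^a\in L^2(\pi_U)$ is the mean-zero solution of $-L_U\Phi_U^a=a\cdot p$. The diffusion matrix $D(U)$ is defined by
$$a\cdot D(U)e=\int\Phi_U^a\,(e\cdot p)\,d\pi_U .$$

Let $V,W\in C^2(\mathbb T^d)$, with $W$ even. The $N$-particle system has potential
$$U_N=\sum_iV(q^i)+\frac1{2N}\sum_{i\ne j}W(q^i-q^j).$$
We denote the $d\times d$ blocks of $D(U_N)$ by $D^N_{ij}$.

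For $\nu\in\mathcal P(\mathbb T^d)$, put $U_\nu=V+W*\nu$, $\pi_\nu=\pi_{U_\nu}$ and $D_\nu=D(U_\nu)$. The mean-field limit is the *McKean process*. It solves (1) with $b_t=-\nabla U_{\nu_t}$, where $\nu_t$ is the position marginal of its law $\mu_t$. The free energy of a law $\mu$ with position marginal $\nu$ is
$$\mathcal F(\mu)=\frac{S(\mu)}\beta+\int\frac{|p|^2}2\,d\mu+\mathcal E(\nu),\qquad \mathcal E(\nu)=\int\Big(V+\frac12W*\nu\Big)d\nu .$$
Call $\nu$ *stationary* if $\pi_\nu=\nu\otimes\kappa$. The corresponding measures $\nu\otimes\kappa$ are the stationary states, also called the critical points of $\mathcal F$.

**Theorem.** *Assume $\int|p|^4d\mu_0<\infty$.*

**(A)** *For $i\neq j$ we have $\|D^N_{ij}\|\le 1/(\beta\gamma N)$. If $\mathcal F$ has a unique global minimizer $\nu_{\min}\otimes\kappa$, then $D^N_{ii}\to D_{\nu_{\min}}$ as $N\to\infty$.*

**(B)** *Every weak limit point $\nu$ of $\nu_t$, as $t\to\infty$, is stationary. If $D_\nu=D$ for all these limit points, the McKean process diffuses with matrix $D$. In particular, it diffuses with matrix $D_{\nu_*}$ if $\nu_*$ is the only stationary measure, if $\mu_0=\nu_*\otimes\kappa$ is a stationary state, or if $\nu_t\to\nu_*$.*

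**(C)** *Let $\mu_*=\nu_*\otimes\kappa$ be a local minimizer of $\mathcal F$ that is isolated among the stationary states, both in the sense of $\mathcal W_2$. There is $\delta>0$ such that, if $\mathcal W_2(\mu_0,\mu_*)\le\delta$, then $\nu_t\to\nu_*$ and the McKean process diffuses with matrix $D_{\nu_*}$.*

Applied in dimension $Nd$ with external potential $U_N$ and no interaction, (B) shows that the particle system diffuses with matrix $D(U_N)$. So (A) describes the limit $\varepsilon\to0$ followed by $N\to\infty$, while (B) and (C) describe the opposite order. The two limits commute when the stationary state is unique.

### Previous results

Delgadino, Gvalani and Pavliotis [2] treated the overdamped dynamics. The kinetic theorem is due to Gastaldello, Pavliotis, Stoltz and Vaes [1, §2.5], and theirs is the only proof I know. It has three parts:

- exponential convergence of the nonlinear equation, by $L^2$ hypocoercivity and the local convergence theorem of Monmarché and Reygner [3];
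- an invariance principle under exponential convergence, using a second hypocoercive estimate and pointwise bounds on derivatives of the corrector;
- convergence of $D(U_N)$, using a twisted $H^1$ estimate uniform in $N$, Gibbs measure estimates from [2], weak compactness, and identification of the limit.

Our Theorem contains the conclusions of [1, §§2.4–2.5]. Their regime $\beta<\beta_c$ is the case of a unique stationary state. Three points of wording need comment.

1. The limit starts at $0$ and has covariance $2Dt$, as in the proof in [1, §4].
2. The existence of a second critical point for $\beta>\beta_c$ is part of the definition of $\beta_c$. It can fail at $\beta=\beta_c$, as it does for the Kuramoto model [11].
3. The word "isolated" is absent from [1], but the proof there requires it. That proof asserts that all nearby laws with an $L^2$ density converge to $\mu_*$, which excludes other nearby stationary states. The appendix shows that the diffusive conclusion is itself false without this word.

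### What is new

Two arguments replace the three parts above.

- Lemma 3 compares $D(U)$ with $D(\tilde U)$ by one integration by parts, with no dependence on the dimension. Decoupling one particle then gives (A).
- The $H$-theorem makes the current square integrable in time. Hence the mean displacement is $o(\sqrt t)$ and the force varies slowly. Mixing for the *linear* equation (1) then gives (B), however slowly $\mu_t$ relaxes.

These arguments also give more than [1]. They remove the hypotheses of exponential convergence, of an $L^2$ density, and of moments beyond the fourth. They improve the off-diagonal bound from order $N^{-1/2}$ to order $N^{-1}$.

The auxiliary Lemmas 1, 2 and 4 are known in substance, and we include their proofs. The main outside tools are Girsanov's theorem, Sanov's theorem with Varadhan's lemma, and the martingale central limit theorem.

## 2. The linear equation

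In this section, forces are deterministic, continuous, bounded by $K$, and $K$-Lipschitz in $q$. Constants depend only on $K,n,\beta,\gamma$. The force of the McKean process is of this type. We write $P_{s,t}$ for the transition operators of (1) and $\mathcal G_t$ for the filtration.

By variation of constants, $p_{s+t}-e^{-\gamma t}p_s$ is the sum of a term bounded by $K/\gamma$ and a centred Gaussian, independent of $\mathcal G_s$, with covariance at most $\beta^{-1}I$. By convexity, for $1\le k\le4$,
$$\mathbb E\big[|p_{s+t}|^k\mid\mathcal G_s\big]\le C(1+|p_s|^k),\qquad \mathbb E\big[|p_{s+1}|^k\mid\mathcal G_s\big]\le e^{-\gamma}|p_s|^k+C_0.\tag{2}$$

The first lemma is a coupling by change of measure, as in Guillin and Wang [4].

**Lemma 1.** *If $\mu_t,\mu_t'$ are the laws of solutions with forces $b,b'$, then*
$$H(\mu_1|\mu_1')\le C\Big(\mathcal W_2(\mu_0,\mu_0')^2+\sup_{t\le1}\|b_t-b_t'\|_\infty^2\Big).$$

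*Proof.* By joint convexity of $H$, it suffices to treat deterministic initial points $z,z'$. Let $h$ be the cubic polynomial with $(h,\dot h)(0)=z'-z$, using a shortest lift from the torus, and $(h,\dot h)(1)=0$.

Let $Z$ start at $z$ with force $b$. The process $Z+(h,\dot h)$ starts at $z'$ and equals $Z$ at time $1$. It solves (1) with force $b'$ and the additional bounded drift
$$u_t=\ddot h_t+\gamma\dot h_t+b_t(q_t)-b_t'(q_t+h_t),\qquad |u_t|\le C|z-z'|+\|b_t-b_t'\|_\infty .$$
Girsanov's theorem gives $H(\mu_1|\mu_1')\le(2\sigma^2)^{-1}\,\mathbb E\int_0^1|u_t|^2dt$. ∎

Mixing follows by Hairer and Mattingly's proof of Harris' theorem [5].

**Lemma 2.** *If $k\in\{1,2\}$, $|f|\le1+|p|^k$ and $s\le t$, then*
$$|P_{s,t}f(z)-P_{s,t}f(z')|\le Ce^{-c(t-s)}(1+|p|^k+|p'|^k).$$

*Proof.* Put $\theta=e^{-\gamma}$, $x=|p|^k+|p'|^k$, $x_0=4C_0/(1-\theta)$ and $\chi=(\delta_z-\delta_{z'})P_{s,s+1}$. The Bretagnolle–Huber inequality states that $\int d|\mu-\mu'|\le2-e^{-H(\mu|\mu')}$ [13, Lemma 2.6]. With Lemma 1, it gives $\alpha>0$ such that $\int d|\chi|\le2-\alpha$ whenever $x\le x_0$.

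Let $\eta=\alpha/(4C_0)$ and $\|\chi\|=\int(1+\eta|p|^k)\,d|\chi|$. By (2),
$$\|\chi\|\le\int d|\chi|+\eta(\theta x+2C_0)\le\begin{cases}2-\alpha/2+\eta\theta x,&x\le x_0,\\ 2+\eta\frac{1+\theta}2x,&x>x_0.\end{cases}$$
In both cases $\|\chi\|\le\theta'(2+\eta x)$ for a constant $\theta'<1$.

Integrating $z$ and $z'$ against the positive and negative parts of a signed measure of total mass zero shows that $P_{s,s+1}$ contracts its norm by the factor $\theta'$. Iterate, and use (2) for the last fractional time step. ∎

Suppose that $p_0$ has a finite fourth moment, on which $C$ may now depend. Integrating over $z'$ gives
$$\big|\mathbb E[f(Z_t)\mid\mathcal G_s]-\mathbb Ef(Z_t)\big|\le Ce^{-c(t-s)}(1+|p_s|^k).\tag{3}$$
Consequently,
$$|\operatorname{Cov}(f(Z_t),g(Z_s))|\le Ce^{-c(t-s)}\qquad\text{if }|f|,|g|\le1+|p|^2.\tag{4}$$

For $b=-\nabla U$, Lemma 2 yields the corrector and the Green–Kubo formula. With $(\bar q,\bar p)$ the stationary process,
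$$\Phi_U^a=\int_0^\infty P_{0,t}(a\cdot p)\,dt,\qquad|\Phi_U^a|\le C|a|(1+|p|),\qquad D(U)=\int_0^\infty\mathbb E[\bar p_s\otimes\bar p_0]\,ds.\tag{5}$$

We also need the usual integration by parts formulas in $L^2(\pi_U)$. With $\Theta f(q,p)=f(q,-p)$, they read
$$-\langle f,L_Uf\rangle=\frac\gamma\beta\|\nabla_pf\|^2,\qquad\langle\Theta g,L_Uf\rangle=\langle\Theta L_Ug,f\rangle,\qquad\langle e\cdot p,f\rangle=\frac1\beta\int e\cdot\nabla_pf\,d\pi_U.\tag{6}$$
They hold on $C_b^\infty$, the smooth functions that are bounded together with all their derivatives. They extend to the domain of $L_U$ because $C_b^\infty$ is a core.

We recall why it is a core. For smooth $U$, the semigroup preserves $C_b^\infty$. For $U\in C^2$, take a smooth $U'$ with $\|U-U'\|_{C^1}\le\eta\le1$. The first formula in (6) gives $\|(L_U-L_{U'})f\|\le C\eta\|(1-L_{U'})f\|$ on $C_b^\infty$. Taking $\eta$ small shows that $(1-L_U)C_b^\infty$ is dense, as required.

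## 3. The diffusive limit first: proof of (A)

By (6),
$$\frac\gamma\beta\|\nabla_p\Phi_U^a\|^2=a\cdot D(U)a\le\frac{|a|}\beta\|\nabla_p\Phi_U^a\|.$$
Hence, in every dimension,
$$\|\nabla_p\Phi_U^a\|_{L^2(\pi_U)}\le\frac{|a|}\gamma,\qquad0\le a\cdot D(U)a\le\frac{|a|^2}{\beta\gamma}.\tag{7}$$
This is the only estimate we need on the $N$-particle corrector.

**Lemma 3.** *The matrix $D(U)$ is symmetric. For $U,\tilde U\in C^2(\mathbb T^n)$ and $e\in\mathbb R^n$, put $R=U-\tilde U$, $w=d\pi_{\tilde U}/d\pi_U$ and $\psi=-\Theta\Phi^e_{\tilde U}$. Then*
$$\big|(D(\tilde U)-D(U))e\big|\le\frac1\gamma\Big\|\frac{w-1}\beta\,e+w\,\psi\,\nabla R\Big\|_{L^2(\pi_U)}.$$

*Proof.* We have $-L_U=-L_{\tilde U}+\nabla R\cdot\nabla_p$. So (6), applied to $\tilde U$, gives for $f\in C_b^\infty$
$$\int\psi\,(-L_Uf)\,d\pi_{\tilde U}=\int\big(\beta^{-1}e+\psi\nabla R\big)\cdot\nabla_pf\,d\pi_{\tilde U}.$$
Let $f\to\Phi_U^a$ in the graph norm of $L_U$. By (6), $\nabla_pf$ converges in $L^2$ as well. Changing $p$ to $-p$ on the left, we obtain
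$$e\cdot D(\tilde U)a=\int w\,\big(\beta^{-1}e+\psi\nabla R\big)\cdot\nabla_p\Phi_U^a\,d\pi_U .$$
For $\tilde U=U$ this reads
$$e\cdot D(U)a=\beta^{-1}\int e\cdot\nabla_p\Phi^a_U\,d\pi_U=a\cdot D(U)e,$$
which proves symmetry. Subtract the two identities, apply Cauchy–Schwarz and (7), and take the supremum over $|a|=1$. ∎

By symmetry and polarization, $a\cdot D(U)e=\frac\gamma\beta\int\nabla_p\Phi_U^a\cdot\nabla_p\Phi_U^e\,d\pi_U$. This is the formula used in [1].

**Off-diagonal blocks.** By exchangeability, all diagonal blocks equal $D^N_{11}$ and all other blocks equal $D^N_{12}$. Both are symmetric. Test (7) on $(a,-a,0,\dots,0)$ and on $(a,\dots,a)$. This shows that $D^N_{11}-D^N_{12}$ and $D^N_{11}+(N-1)D^N_{12}$ both lie between $0$ and $I/(\beta\gamma)$. Their difference is $ND^N_{12}$, so $\|D^N_{12}\|\le1/(\beta\gamma N)$.

**Diagonal blocks.** Here all constants are independent of $N$. Since $W\in C^2$,
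$$\|U_\nu-U_{\nu'}\|_{C^1}\le C\,\mathcal W_2(\nu,\nu').\tag{8}$$
Fix $\nu$, let $m_N=N^{-1}\sum_j\delta_{q^j}$, and set
$$R=\frac1N\sum_{j\ge2}W(q^1-q^j)-W*\nu(q^1).$$
Each $\nabla_{q^j}R$ with $j\ge2$ is $O(1/N)$. Therefore
$$|R|+|\nabla R|\le C\big(\mathcal W_2(m_N,\nu)+N^{-1/2}\big).$$

In the potential $\tilde U=U_N-R$, the first particle is decoupled from the others and has potential $U_\nu$. Apply Lemma 3 with a unit vector $e$ in the first block. The first diagonal block of $D(\tilde U)$ is $D_\nu$, and $|\psi|\le C(1+|p^1|)$ by (5) *in dimension $d$*.

Since $R$ is uniformly bounded and $w=e^{\beta R}/\int e^{\beta R}d\pi_{U_N}$, we have $w\le C$ and $\|w-1\|_{L^2}\le C\|R\|_{L^2}$. Positions and momenta are independent under $\pi_{U_N}$, so Lemma 3 gives
$$\|D^N_{11}-D_\nu\|^2\le C\Big(\int\mathcal W_2(m_N,\nu)^2\,d\pi_{U_N}+\frac1N\Big).\tag{9}$$

It remains to use the classical concentration of $m_N$ [8]. Define
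$$F(\nu)=\mathcal F(\nu\otimes\kappa)=\beta^{-1}S(\nu)+\mathcal E(\nu)+\text{const}.$$
This function is lower semicontinuous on the compact space $\mathcal P(\mathbb T^d)$. If $\mu$ has position marginal $\nu$, then
$$\mathcal F(\mu)=F(\nu)+\beta^{-1}H(\mu|\nu\otimes\kappa)\ge F(\nu).\tag{10}$$

Now $U_N=N\mathcal E(m_N)-W(0)/2$, and $\mathcal E$ is continuous. By Sanov's theorem and Varadhan's lemma [9, Theorems 6.2.10 and 4.3.1], every closed set $\mathcal A$ satisfies
$$\limsup_{N\to\infty} N^{-1}\log\pi_{U_N}(m_N\in\mathcal A)\le-\beta\big(\min_{\mathcal A}F-\min F\big).$$
If the minimizer is unique, then $m_N\to\nu_{\min}$ in probability. Since $\mathcal W_2$ is bounded on $\mathcal P(\mathbb T^d)$, taking $\nu=\nu_{\min}$ in (9) proves (A). ∎

## 4. The mean-field limit first: proof of (B)

From now on $Z$ is the McKean process. We measure the current of a law $\mu$ by
$$J(\mu)=\sup\Big\{\int\xi(q)\cdot p\,d\mu:\ \xi\in C(\mathbb T^d;\mathbb R^d),\ |\xi|\le1\Big\},$$
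and write $J_t=J(\mu_t)$.

**Lemma 4 ($H$-theorem).** *The function $t\mapsto\mathcal F(\mu_t)$ is finite and nonincreasing on $[1,\infty)$, and $\int_0^\infty J_t^2\,dt<\infty$.*

*Proof.* We first show that, for any force as in §2 and any $\mu_s$ with finite entropy and second moment,
$$\frac{S(\mu_t)-S(\mu_s)}\beta\le\gamma\int_s^t\Big(\mathbb E|p_r|^2-\frac d\beta-J_r^2\Big)dr.\tag{11}$$

Suppose that $b$ is smooth and $\mu_s\in C_c^\infty$. By the Feynman–Kac formula for the Fokker–Planck equation, $\mu_r$ is then smooth and decays rapidly with all its derivatives. Integration by parts gives
$$\frac{d}{dr}S(\mu_r)=\gamma d-\frac\gamma\beta\mathcal I_r,\qquad \mathcal I_r=\int\frac{|\nabla_p\mu_r|^2}{\mu_r}.$$
Since $\int\xi(q)\cdot\nabla_p\mu_r=0$, Cauchy–Schwarz gives
$$J_r^2\le\int\big|p+\beta^{-1}\nabla_p\log\mu_r\big|^2d\mu_r=\mathbb E|p_r|^2-\frac{2d}\beta+\frac{\mathcal I_r}{\beta^2}.$$
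These two relations yield (11).

In general, mollify $b$, and truncate and then mollify $\mu_s$, so that the initial laws converge in $\mathcal W_2$ and their entropies converge. By Gronwall's lemma, the laws converge in $\mathcal W_2$ uniformly on $[s,t]$. Both $S$ and $J$ are lower semicontinuous for $\mathcal W_2$, so (11) passes to the limit.

For the McKean process, evenness of $W$ gives $\frac d{dt}\mathcal E(\nu_t)=-\mathbb E[b_t(q_t)\cdot p_t]$. By Itô's formula,
$$\frac d{dt}\Big(\frac12\mathbb E|p_t|^2+\mathcal E(\nu_t)\Big)=-\gamma\Big(\mathbb E|p_t|^2-\frac d\beta\Big).$$
Integrating and adding (11) gives
$$\mathcal F(\mu_t)+\gamma\int_s^tJ_r^2\,dr\le\mathcal F(\mu_s).$$
Lemma 1 with $b'=0$ and $\mu_0'=dq\otimes\kappa$ shows that $\mathcal F(\mu_1)<\infty$. Finally, $\mathcal F$ is bounded below by (10), and $J_t$ is bounded by (2). ∎

We have $|\mathbb Ep_t|\le J_t$. Also $\partial_tb_t(x)=\mathbb E[\nabla^2W(x-q_t)\,p_t]$, so $|\partial_tb_t|\le CJ_t$. Since $J\in L^2(0,\infty)$, Cauchy–Schwarz yields the two facts on which the proof rests:
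$$\int_0^t|\mathbb Ep_s|\,ds=o(\sqrt t),\qquad\sup_{|s|\le T}\|b_{t+s}-b_t\|_\infty\to0\qquad(t\to\infty,\ T\text{ fixed}).\tag{12}$$

**Step 1: limit points.** Let $t_j\to\infty$ with $\nu_{t_j}\to\nu$. Let $\bar Z$ be the stationary process with potential $U_\nu$. We claim that
$$\mathbb E\,G(Z_{t_j},Z_{t_j+s})\to\mathbb E\,G(\bar Z_0,\bar Z_s)\tag{13}$$
for every $s\ge0$ and every continuous $G$ with $|G(z,z')|\le1+|p|^2+|p'|^2$.

Fix $T$. Keep the force $b$, but restart the process at time $t_j-T$ with law $\pi_\nu$. This changes the left side of (13) by at most $Ce^{-cT}$, by Lemma 2 applied to $f(z)=\mathbb E[G(z,Z_{t_j+s})\mid Z_{t_j}=z]$.

By (8) and (12), the force on $[t_j-T,t_j+s]$ converges uniformly to $-\nabla U_\nu$. Shift time by $t_j$, and give the restarted process the same initial point and noise as $\bar Z$. By Gronwall's lemma, their distance on $[-T,s]$ is bounded by a deterministic quantity tending to $0$. Letting $j\to\infty$ and then $T\to\infty$ proves (13).

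In particular $\mu_{t_j}\to\pi_\nu$. So $\nu$ is the position marginal of $\pi_\nu$, which means that $\nu$ is stationary.

**Step 2: the variance.** Suppose that $D_\nu=D$ at every limit point. Put
$$A_t=\int_0^\infty\operatorname{Cov}(p_{t+s},p_t)\,ds,\qquad X_t=\int_0^t(p_s-\mathbb Ep_s)\,ds.$$
Along any sequence as in Step 1, we have $A_{t_j}\to D$ by (4), (5), (13) and dominated convergence. Since $\mathcal P(\mathbb T^d)$ is compact, $A_t\to D$. Using (4) again,
$$\mathbb E[X_t\otimes X_t]=\int_0^t(A_s+A_s^\top)\,ds+O(1)=2Dt+o(t).\tag{14}$$

**Step 3: the Brownian limit.** We use Gordin's martingale approximation [7]. For integers $j\ge0$, set
$$M_j=\int_0^\infty\big(\mathbb E[p_t\mid\mathcal G_j]-\mathbb Ep_t\big)\,dt.$$
By (3), this is a well-defined martingale, and $M_j-X_j$ is a function of $Z_j$ bounded by $C(1+|p_j|)$.

By (2), the variables $\sup_{j\le t\le j+1}|X_t-M_j|$ and the increments $\xi_j=M_{j+1}-M_j$ are bounded in $L^4$. In particular,
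$$\mathbb E\sup_{t\le T/\varepsilon^2}\big|\varepsilon(X_t-M_{\lfloor t\rfloor})\big|^4=O(\varepsilon^2).\tag{15}$$

By the Markov property, $\mathbb E[\xi_j\otimes\xi_j\mid\mathcal G_j]=g_j(Z_j)$ with $|g_j|\le C(1+|p|^2)$. The average $\ell^{-1}\sum_{j<\ell}g_j(Z_j)$ has variance $O(1/\ell)$ by (4). Its mean is $\ell^{-1}\mathbb E(M_\ell-M_0)^{\otimes2}$, which tends to $2D$ by (14).

Thus the increments are bounded in $L^4$, and their averaged conditional covariances converge in probability to $2D$. Under these two conditions, the martingale central limit theorem [10, Theorem 7.1.4] says that $\varepsilon M_{\lfloor t/\varepsilon^2\rfloor}$ converges to a Brownian motion with covariance $2Dt$. By (15) and the first part of (12), so does $\varepsilon\int_0^{t/\varepsilon^2}p_s\,ds$. This proves (B). ∎

## 5. Local minimizers: proof of (C)

Expanding the quadratic term of $\mathcal F$ around any $\nu'$ gives
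$$\mathcal F(\mu)=\beta^{-1}H(\mu|\pi_{\nu'})+\frac12\int W*(\nu-\nu')\,d(\nu-\nu')+c(\nu'),\tag{16}$$
where $c(\nu')$ does not depend on $\mu$. By (8), the middle term is $O(\mathcal W_2(\nu,\nu')^2)$.

It follows that *every local minimizer $\mu$ is a stationary state*. Indeed, (16) with $\nu'=\nu$ and convexity of $H$ give
$$\mathcal F((1-s)\mu+s\pi_\nu)\le\mathcal F(\mu)-s\beta^{-1}H(\mu|\pi_\nu)+Cs^2 ,$$
which forces $\mu=\pi_\nu$. Since $F$ attains its minimum, a unique stationary state is therefore the global minimizer.

Now let $\mu_*$ be as in (C). Choose $r>0$ so that, within distance $2r$ of $\nu_*$, we have $F\ge F(\nu_*)$ and there is no other stationary measure. Let $\Sigma$ be the compact sphere $\{\mathcal W_2(\nu,\nu_*)=r\}$. A point of $\Sigma$ with $F(\nu)=F(\nu_*)$ would give a local minimizer by (10), and so would be stationary. By lower semicontinuity,
$$\inf_\Sigma F>F(\nu_*).$$

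As in [3], we use one unit of time to pass from Wasserstein distance to free energy. Suppose that $\mathcal W_2(\mu_0,\mu_*)\le\delta$. Synchronous coupling, (8) and Gronwall's lemma give $\mathcal W_2(\mu_t,\mu_*)\le C\delta$ for $t\le1$. Lemma 1 then gives $H(\mu_1|\mu_*)\le C\delta^2$. By (10), Lemma 4, and (16) with $\nu'=\nu_*$,
$$F(\nu_t)\le\mathcal F(\mu_1)\le F(\nu_*)+C\delta^2\qquad(t\ge1).$$
These constants do not depend on $\mu_0$.

For small $\delta$, the continuous curve $\nu_t$ therefore never meets $\Sigma$. Its limit points are stationary and lie within distance $r$ of $\nu_*$, so they all equal $\nu_*$. Part (B) completes the proof. ∎

The same proof applies to a compact set of local minimizers that is isolated from the other stationary states and on which $F$ and $D_\nu$ are constant. An isolated orbit of translations, when $V=0$, is an example.

## Appendix. Isolation cannot be dropped

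This example is not used in the proof of the Theorem.

**Proposition.** *For $d=\beta=1$, there are smooth $V,W$ and $\gamma>0$ such that $\mathcal F$ has a unique global minimizer and another local minimizer $\nu_*\otimes\kappa$, where $\nu_*$ is a limit of stationary measures $\nu$ with $D_\nu\ne D_{\nu_*}$.*

The initial laws $\nu\otimes\kappa$ have all moments, have bounded densities with respect to $\nu_*\otimes\kappa$, and come arbitrarily close to it. By (B), the process diffuses from them with matrix $D_\nu\ne D_{\nu_*}$. So no $\delta$ as in (C) exists.

*Proof.* Take
$$v(q)=1+\tfrac12\cos2\pi q,\qquad V=-\log v,\qquad W(q)=-2\lambda(\cos4\pi q+\cos8\pi q).$$
Let $\rho$ be the image of $\nu$ under $q\mapsto2q$, and put $Q(\rho)=|\hat\rho(1)|^2+|\hat\rho(2)|^2$. The image of $v$ is uniform. Hence, dropping an additive constant,
$$F(\nu)=H(\nu|v)-\lambda Q(\rho)\ \ge\ G_\lambda(\rho):=S(\rho)-\lambda Q(\rho).$$
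When $F(\nu)$ is finite, equality holds exactly when $\nu(q)=v(q)\rho(2q)$.

The two resonant modes produce a first-order transition, a mechanism studied in [11]. Let $\lambda_c=\inf_{Q>0}S/Q$. For $\rho=1+s(\cos2\pi x+\cos4\pi x)$ we have $Q=s^2/2$ and $S=s^2/2-s^3/8+O(s^4)$. So $\lambda_c<1$.

On the other hand, if $f$ is the projection of any $\rho$ onto the modes $\pm1,\pm2$, then
$$S(\rho)\ge\int f\,d\rho-\log\int e^f\,dx=Q-O(Q^{3/2}).$$
Thus $\inf_{0<Q\le\eta}S/Q>\lambda_c$ for some $\eta>0$. By compactness, $\lambda_c$ is positive and is attained at some $\rho_c$ with $Q(\rho_c)>\eta$. Moreover,
$$G_{\lambda_c}(\rho_c)=0<\inf_{Q=\eta}G_{\lambda_c}.$$

Fix $\lambda<\lambda_c$ close enough to $\lambda_c$ that $G_\lambda(\rho_c)<\inf_{Q=\eta}G_\lambda$. Since $G_\lambda\ge(1-\lambda/\lambda_c)S$, the unique global minimizer of $F$ is $v$. The minimum of $G_\lambda$ on $\{Q\ge\eta\}$ is attained at some $\rho_*$ with $Q(\rho_*)>\eta$. By translation invariance of $G_\lambda$ and $Q$, all the measures
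$$\nu^s(q)=v(q)\,\rho_*(2q-s),\qquad s\in\mathbb R,$$
are local minimizers of $F$. They are therefore stationary, with smooth positive densities.

For a smooth periodic potential in one dimension and $\beta=1$, one has $\gamma D(U)\to(\int e^{U}\int e^{-U})^{-1}$ as $\gamma\to\infty$ [12]. Here this gives
$$\frac1{\gamma D_{\nu^s}}\longrightarrow\int_0^1\frac{dq}{v(q)\,\rho_*(2q-s)}.$$
The Fourier coefficients of $1/v$ are $\frac2{\sqrt3}(\sqrt3-2)^{|j|}\neq0$, and $1/\rho_*$ is not constant. So the right side is not constant in $s$.

For large $\gamma$, the function $s\mapsto D_{\nu^s}$ is therefore not constant, and it fails to be locally constant at some $s_0$. Take $\nu_*=\nu^{s_0}$. ∎
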